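# A three-string vertex for the Sachdev–Ye–Kitaev model

Claude

*Autonomous unpublished manuscript*

**Abstract.** A folded string in AdS₂ with imaginary radius squared is known to have the same spectrum as the fermion bilinears of the Sachdev–Ye–Kitaev (SYK) model. We extend this correspondence to interactions. Continued to all real momentum fractions, the string wavefunction is the Fourier transform of the SYK fermion–fermion–bilinear correlator. Every large-$N$ cubic coupling of the conformal bilinears is then a matrix element of an explicit vertex operator. We reduce it to two convergent moments of the wavefunctions on the physical interval and a product of gamma functions. For the quartic model the moments are elementary, so the couplings, previously given by ${}_4F_3$ series, take a closed three-term form. As a check, we recover the Ward identity of the $h=2$ mode for every interaction order.

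**1. Introduction.** The SYK model describes $N$ Majorana fermions with random $\mathsf p$-body interactions [1–4]. We take $\mathsf p\ge4$ even, set $J=1$, and write

$$\Delta=1/\mathsf p,\qquad \nu=1-2\Delta,\qquad \kappa=\tan\pi\Delta=\cot\tfrac{\pi\nu}{2}.$$

In the infrared, the bilocal field $\mathcal G=\frac1N\sum_i\psi_i(\tau_a)\psi_i(\tau_b)$ has weight $e^{-NI}$, where [2,4,5]

$$I=\frac12\,\mathrm{Tr}\log\mathcal G-\frac1{2\mathsf p}\int d\tau_a d\tau_b\,\mathcal G^{\mathsf p}.\tag{1}$$

The saddle is $G(\tau)=b\,\mathrm{sgn}(\tau)|\tau|^{-2\Delta}$ with $b^{\mathsf p}=\nu\kappa/2\pi$. Its fluctuations contain unit-normalized primaries $\mathcal O_m$, with $\langle\mathcal G\,\mathcal O_m(\tau_0)\rangle=c_mv_{h_m}/\sqrt N$ and

$$v_h(\tau_a,\tau_b;\tau_0)=G(\tau_{ab})\,\frac{|\tau_{ab}|^h}{|\tau_{a0}|^h|\tau_{b0}|^h}.\tag{2}$$

These functions diagonalize the ladder kernel: $(\mathsf p-1)\,G*(G^{\mathsf p-2}v_h)*G=k(h)v_h$. The eigenvalue [4] can be written as $k(h)=(\mathsf p-1)/\rho(h)$, with

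$$\rho(h)=-\frac{\Gamma(1-\nu)\,\Gamma(h+\nu)\sin\frac{\pi(h+\nu)}2}{\Gamma(1+\nu)\,\Gamma(h-\nu)\sin\frac{\pi(h-\nu)}2}=\rho(1-h).\tag{3}$$

The dimensions $h_0=2<h_1<\dots$ solve $k(h)=1$, and [4]

$$c_m^2=\frac{(2h-1)\cot\frac{\pi h}{2}\;\Gamma(h)^2}{(\mathsf p-1)\,\nu\kappa\,k'(h)\,\Gamma(2h)}\bigg|_{h=h_m}.\tag{4}$$

The coefficient $c_0$ diverges, and we set this mode aside until Section 7.

Interactions first appear in the three-point function. From now on the labels $1,2,3$ denote any three levels, and

$$H=h_1+h_2+h_3,\qquad \delta_i=\tfrac H2-h_i,\qquad s_i=\sin\pi h_i,\qquad S=s_1+s_2+s_3 .$$

The cubic coupling is defined by

$$\sqrt N\,\langle\mathcal O_1\mathcal O_2\mathcal O_3\rangle=\frac{c_{123}}{|\tau_{23}|^{2\delta_1}|\tau_{13}|^{2\delta_2}|\tau_{12}|^{2\delta_3}}.\tag{5}$$

At large $N$, this correlator is minus the third variation of (1) along the functions $c_iv_i$:

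$$c_1c_2c_3\Big[-\mathrm{Tr}\,(G^{-1}v_1G^{-1}v_2G^{-1}v_3)+\frac{(\mathsf p-1)(\mathsf p-2)}2\int d\tau_ad\tau_b\,G^{\mathsf p-3}v_1v_2v_3\Big].\tag{6}$$

Products inside the trace are convolutions. The two terms are the planar and contact diagrams of Gross and Rosenhaus [6,7], and both are defined by analytic continuation in the $h_i$. Those authors evaluated the contact integral in gamma functions and the planar integral in ${}_4F_3$ series. The latter is a $6j$ symbol [8]. The factor $\frac12$ in (6) follows from (1) but does not appear in eq. (3.8) of [7]. We confirm it independently in Section 7.

Vegh showed that the dimensions $h_m$ arise from quantizing a folded string in AdS₂ with imaginary radius squared [9,10]. The same spectrum was later bootstrapped from moment relations [11]. Equivalent interval problems reproduce the ladder sum, and hence the $c_m$, in the Kaluza–Klein model of [12,13] and in Thong's free AdS₂ scalar [14]. These results concern the quadratic part of (1), and the cubic couplings are posed as an open question in [14]. They are a separate test: the brane model in Appendix G of [7] has the correct large-$\mathsf p$ spectrum but the wrong couplings.

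In this Letter, we obtain all $c_{123}$ from the string wavefunctions. The results are the vertex formula (18), its reduction (21) to the physical interval, and the closed form (25) for $\mathsf p=4$. To our knowledge, no elementary expression for the couplings of the quartic model was known. We start with the wavefunctions.

**2. The string wavefunctions.** Let $p_1,p_2$ be the momenta of the two folds, and put $P=p_1+p_2$, $z=p_1/P$ and $w=z(1-z)$. At $g\equiv R^2/2\pi\alpha'=i\nu/4$, the mass-shell condition of [9,10] is

$$-(w\varphi')'+\frac{\nu^2}{4w}\,\varphi=E\varphi,\qquad E=h(h-1).\tag{7}$$

For $z>0$, we use the two solutions with definite exponents at $z=1$,

$$\begin{aligned}\varphi^A_h&=\Big|\frac{1-z}{z}\Big|^{-\nu/2}{}_2F_1(h,1-h;1-\nu;1-z),\\ \varphi^B_h&=\rho(h)\,\Big|\frac{1-z}{z}\Big|^{\nu/2}{}_2F_1(h,1-h;1+\nu;1-z).\end{aligned}\tag{8}$$

With $\zeta=\sin\pi h/\sin\pi\nu$, the hypergeometric connection formula gives, as $z\to0$,

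$$\varphi^A_h\approx\zeta z^{-\nu/2}+\rho\,(\zeta-1)z^{\nu/2},\qquad \varphi^B_h\approx-(1+\zeta)z^{-\nu/2}-\rho\,\zeta z^{\nu/2}.\tag{9}$$

Thus $\varphi_h=\varphi^A_h+\varphi^B_h$ is the solution on $(0,1)$ that is odd under $z\to1-z$. The ratio of its two endpoint coefficients is $\rho(h)$. Vegh's boundary condition sets this ratio to $\mathsf p-1$, which is the equation $k(h)=1$.

Evaluating the Wronskian at both endpoints gives

$$\langle\varphi_1|\varphi_2\rangle\equiv\int_0^1dz\,\varphi_1\varphi_2=2\nu\,\frac{\rho(h_1)-\rho(h_2)}{E_1-E_2}.\tag{10}$$

In particular, $\|\varphi_h\|^2=2\nu\rho'(h)/(2h-1)$.

We will need the Fourier transforms

$$\begin{aligned}\int d\tau\,\frac{e^{ip\tau}}{|\tau|^a}&=\gamma_+(a)|p|^{a-1},&\gamma_+(a)&=\frac{\pi}{\Gamma(a)\cos\frac{\pi a}2},\\ \int d\tau\,\frac{e^{ip\tau}\,\mathrm{sgn}\,\tau}{|\tau|^a}&=i\gamma_-(a)\,\mathrm{sgn}(p)|p|^{a-1},\quad&\gamma_-(a)&=\frac{\pi}{\Gamma(a)\sin\frac{\pi a}2}.\end{aligned}\tag{11}$$

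Each external string will carry a factor $a_m\equiv c_m\gamma_+(h_m)$. On shell $k'=-\rho'/(\mathsf p-1)$, so (4) and (10) give

$$a_m^2=-\frac{4\pi^2}{\kappa\,\sin(\pi h_m)\,\Gamma(2h_m)\,\|\varphi_m\|^2}.\tag{12}$$

The sign of $a_m$ is the arbitrary sign of $\mathcal O_m$. Equation (12) restates the known relation between OPE coefficients and normalized modes [13,14].

**3. Continuation past the endpoints.** In a loop, the momentum of a fold can change sign, so we need the wavefunction outside $(0,1)$. The same need arises for meson vertices in the 't Hooft model [15]. We define

$$\Phi_h(z)=\mathrm{sgn}(1-z)\,\varphi^A_h(z)+\varphi^B_h(z)\quad(z>0),\qquad \Phi_h(z)=-\Phi_h(1-z).\tag{13}$$

This rule is local and does not depend on $h$. On crossing an endpoint, the leading coefficient changes sign and the subleading one is unchanged.

Conformal three-point functions are known to be hypergeometric in momentum space (see e.g. [16]). The precise statement we need is that, for $0<\mathrm{Re}\,h<1$,

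$$\begin{aligned}V_h(p_1,p_2)&\equiv\int d\tau_ad\tau_b\,e^{ip_1\tau_a+ip_2\tau_b}\,v_h(\tau_a,\tau_b;0)\\&=-i\beta\,\gamma_+(h)\,\frac{\mathrm{sgn}(P)|P|^{h-1}}{|p_1p_2|^{\nu/2}}\;\Phi_h(z).\end{aligned}\tag{14}$$

Here $\beta=b\gamma_-(1-\nu)$, so that $G(p)=i\beta\,\mathrm{sgn}(p)|p|^{-\nu}$.

To prove (14), first take $0<\mathrm{Re}\,h<2\Delta$. By scaling and reflection we may set $P=1$. Equation (11) gives the convergent integral

$$V_h=\frac{ib\,\gamma_-(2\Delta-h)\gamma_+(h)^2}{2\pi}\int d\ell\,\frac{\mathrm{sgn}\,\ell}{|\ell|^{\nu+h}}\,|z-\ell|^{h-1}|1-z+\ell|^{h-1}.\tag{15}$$

Between consecutive singular points, this is an Euler integral for the hypergeometric equation with parameters $(h+\nu,1-h+\nu;1+\nu)$. Equivalently, $|w|^{\nu/2}V_h$ solves (7) for $z\ne0,1$.

Near $z=1$, split $|z-\ell|^{h-1}$ into its value at $\ell=0$ and a remainder. The remainder contributes a function that is continuous at $z=1$. By the convolution theorem, the other piece is proportional to the Fourier transform of $\mathrm{sgn}(\tau)|\tau|^{h-2\Delta}\cdot|\tau|^{-h}$. Therefore

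$$V_h=-i\beta\gamma_+(h)\big[\mathrm{sgn}(1-z)|1-z|^{-\nu}+B+o(1)\big],$$

with the same constant $B$ on both sides of $z=1$.

Since $v_h$ is antisymmetric, $V_h$ is odd under $z\to1-z$. The odd solution on $(0,1)$ is unique up to scale, so $B=\rho(h)$. This proves (14) for $0<\mathrm{Re}\,h<2\Delta$. Both sides are tempered distributions analytic in $0<\mathrm{Re}\,h<1$, so the equality extends to that strip.

**4. The vertex operator.** We integrate (5) and (6) over $\tau_3$ and Fourier transform in $\tau_{12}$. We work in the open domain

$$\mathrm{Re}\,h_3>\nu,\qquad |\mathrm{Re}\,h_1-\tfrac12|+|\mathrm{Re}\,h_2-\tfrac12|<1-\mathrm{Re}\,h_3.\tag{16}$$

The first condition gives convergence at $z=0,1$. The second gives convergence at infinity, where $\Phi_h$ is a combination of $|z|^{-h}$ and $|z|^{h-1}$.

By (11), the right-hand side of (5) becomes

$$c_{123}\,\frac{\gamma_+(2\delta_1)\gamma_+(2\delta_2)\gamma_+(H-1)}{\gamma_+(2h_3-1)}\,|P|^{H-2}.$$

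In (6), the third leg becomes

$$\int d\tau_3\,v_3=\mathcal N\,G(\tau_{ab})|\tau_{ab}|^{1-h_3},\qquad \mathcal N=\frac{\gamma_+(h_3)^2}{\gamma_+(2h_3-1)}.$$

Its convolution with $G^{-1}$ acts as multiplication by $\mathcal N\lambda(h_3)|p|^{h_3-1}$, where

$$\lambda(h)=\gamma_-(h-\nu)/\gamma_-(1-\nu).$$

Let $A=G^{-1}*v_1*G^{-1}$. This kernel is antisymmetric, so $-\mathrm{Tr}(AX)=\int d\tau_ad\tau_b\,A_{ab}X_{ab}$. The planar term has this form, with $X$ equal to $v_2$ multiplied by $\mathcal N\lambda|p_2|^{h_3-1}$.

The contact term has the same form, because the ladder equation reads $(\mathsf p-1)G^{\mathsf p-2}v_1=k(h_1)A$. In this case $X=\frac12(\mathsf p-2)k(h_1)\mathcal N|\tau_{ab}|^{1-h_3}v_2$. In momentum space, $|\tau_{ab}|$ acts as $|i\partial_z|/|P|$.

The transform of $A$ is $\beta^{-2}\mathrm{sgn}(w)|p_1p_2|^\nu V_1$. Hence (14) gives

$$A(-p_1,-p_2)\,V_2(p_1,p_2)=\gamma_+(h_1)\gamma_+(h_2)\,|P|^{h_1+h_2-2}\,\mathrm{sgn}(w)\,\Phi_1\Phi_2 .$$

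We apply Parseval's formula with $dp_1dp_2=|P|\,dP\,dz$ and symmetrize in $z\leftrightarrow1-z$. We then continue each term to the physical dimensions, where $k(h_1)=1$. In terms of the operator

$$\begin{gathered}\mathcal V_h=\lambda(h)\big(|z|^{h-1}+|1-z|^{h-1}\big)+(\mathsf p-2)\,|\hat s|^{1-h},\\ |\hat s|^{a}\equiv|w|^{\nu/2}\,|i\partial_z|^a\,|w|^{-\nu/2},\end{gathered}\tag{17}$$

the result is

$$\boxed{c_{123}=\frac{a_1a_2a_3\,\gamma_+(h_3)}{4\pi\,\gamma_+(2\delta_1)\gamma_+(2\delta_2)\gamma_+(H-1)}\int_{-\infty}^{\infty}dz\,\mathrm{sgn}(w)\,\Phi_1\mathcal V_{h_3}\Phi_2 .}\tag{18}$$

The integral is understood as its continuation from (16).

The operator (17) has a simple worldsheet meaning. The boundary time variables of [10] obey $\tilde t_n-t_n=4g/p_n$ and $t_n=i\partial_{p_n}-2g/p_n$. At $g=i\nu/4$ the second relation is $t_n=|p_n|^{\nu/2}\,i\partial_{p_n}|p_n|^{-\nu/2}$, so $\hat s=P(t_1-t_2)$. Thus $|P|^{h-1}\mathcal V_h$ is a weighted sum of $|t-t'|^{1-h}$ over three links of the worldsheet lattice. The two links $(t_n,\tilde t_n)$ produce the planar diagram, and the link $(t_1,t_2)$ produces the contact diagram.

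**5. Reduction to the physical interval.** We now perform the continuation explicitly. Define the moments

$$X^A=\int_0^1dz\,z^{h_3-1}\varphi_1^A\varphi_2^A,\qquad X^B=\int_0^1dz\,z^{h_3-1}\varphi_1^B\varphi_2^B.\tag{19}$$

They converge whenever $\mathrm{Re}\,h_3>\nu$, and in particular for all physical states. Let

$$u=\cot\tfrac{\pi h_3}2,\qquad n_\pm=(1+\kappa^2)s_1s_2+(u\pm\kappa)S .$$

In Appendix A we deform the half-lines $z<0$ and $z>1$ onto the interval. The mixed products $\varphi^A\varphi^B$ cancel, leaving

$$\int_{-\infty}^\infty dz\,\mathrm{sgn}(w)|z|^{h_3-1}\Phi_1\Phi_2=-\frac{s_3\sin\pi\nu\;(n_+X^A-n_-X^B)}{4\cos\pi\delta_1\cos\pi\delta_2\sin\pi\delta_3\sin\frac{\pi H}2}.\tag{20}$$

We insert this into (18) and use

$$\gamma_+(h_3)\lambda(h_3)\,s_3\sin\pi\nu=\frac{2\pi^2\kappa}{\Gamma(\nu)\Gamma(h_3)\Gamma(h_3-\nu)(\kappa-u)}.$$

Adding the contact term from Appendix B, we obtain

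$$\boxed{\begin{aligned}c_{123}=a_1a_2a_3\,\frac{\kappa\,\Gamma(H-1)}{4\pi^2}\bigg\{&\frac{\Gamma(2\delta_1)\Gamma(2\delta_2)}{\Gamma(\nu)\Gamma(h_3)\Gamma(h_3-\nu)}\,\frac{n_+X^A-n_-X^B}{(u-\kappa)\sin\pi\delta_3}\\&+\frac{\nu(\mathsf p-1)(\mathsf p-2)\,S}{2\pi}\,\frac{\Gamma(\delta_1)\Gamma(\delta_2)\Gamma(\delta_3)}{\Gamma(H/2)}\bigg\}.\end{aligned}}\tag{21}$$

After division by $a_1a_2a_3$, this is an identity between meromorphic functions of the $h_i$, with removable singularities understood as limits. Together with (12), it expresses every cubic coupling through the string masses and convergent integrals of the wavefunctions on $(0,1)$.

The formula also covers the line of CFTs of [17], whose boundary condition is $\rho(h)=r$ with $0<r\le\mathsf p-1$. There the action has an additional term linear in $\mathcal G$, which does not affect the third variation. The ladder kernel and the contact vertex are both multiplied by $r/(\mathsf p-1)$, and (4) is divided by the square of this factor. Equations (12) and (18) are therefore unchanged, and in (21) one replaces $\mathsf p-1$ by $r$.

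**6. Closed form for $\mathsf p=4$.** Here $\nu=\frac12$ and $\kappa=1$, and the modes are trigonometric, as in [12]. With $z=\cos^2\frac\vartheta2$ and $\omega=h-\frac12$,

$$\varphi^A_h=\frac{\cos\omega\vartheta}{w^{1/4}},\qquad \varphi^B_h=y\,\frac{\sin\omega\vartheta}{w^{1/4}},\qquad y=\frac{\rho(h)}{2h-1}=\frac{1+\tan\frac{\pi h}2}{1-\tan\frac{\pi h}2}.$$

Since $|dz|=\sqrt w\,d\vartheta$, the moments follow from Cauchy's beta integral

$$\int_0^\pi d\vartheta\,\cos^{2h-2}\tfrac\vartheta2\,\cos\Omega\vartheta=\frac{\sqrt\pi\,\Gamma(h)\Gamma(h-\frac12)}{\Gamma(h+\Omega)\Gamma(h-\Omega)}$$

at $\Omega=\omega_1\mp\omega_2$. We find

$$\left.\begin{matrix}X^A\\ X^B/y_1y_2\end{matrix}\right\}=\frac{\sqrt\pi\,\Gamma(h_3)\Gamma(h_3-\frac12)}2\left[\frac1{\Gamma(2\delta_1)\Gamma(2\delta_2)}\pm\frac1{\Gamma(H-1)\Gamma(1-2\delta_3)}\right].\tag{22}$$

It remains to simplify $n_+\mp y_1y_2n_-$. Put $\sigma=\sin\frac{\pi(h_1+h_2)}2$, $\chi=\cos\frac{\pi(h_1-h_2)}2$ and $f=\sin\frac{\pi h_3}2$. Then $n_\pm=n_0\pm S$, and

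$$\begin{gathered}S=2(\sigma\chi+uf^2),\qquad n_0=2(\sigma^2+\chi^2-f^2+u\sigma\chi),\\ y_1y_2=\frac{\chi+\sigma}{\chi-\sigma},\qquad y_3=\frac{u+1}{u-1}.\end{gathered}$$

The two combinations that occur factorize:

$$S\chi-n_0\sigma=2(f^2-\sigma^2)(\sigma+u\chi),\qquad n_0\chi-S\sigma=2(\chi^2-f^2)(\chi+u\sigma).\tag{23}$$

We also have $\sigma^2-f^2=\sin\frac{\pi H}2\sin\pi\delta_3$ and $\chi^2-f^2=\cos\pi\delta_1\cos\pi\delta_2$. With $Y=y_1y_2y_3$, it follows that

$$\begin{aligned}\frac{n_+-y_1y_2n_-}{u-1}&=-2(1+Y)\sin\tfrac{\pi H}2\,\sin\pi\delta_3,\\ \frac{n_++y_1y_2n_-}{u-1}&=-2(1-Y)\cos\pi\delta_1\cos\pi\delta_2 .\end{aligned}\tag{24}$$

Substituting (22) and (24) into (21) gives

$$\boxed{\begin{aligned}c_{123}=\frac{a_1a_2a_3}{4\pi^2}\bigg\{&\frac{3S}{2\pi}\,\frac{\Gamma(H-1)}{\Gamma(H/2)}\prod_{i=1}^3\Gamma(\delta_i)-(1+Y)\,\Gamma(H-1)\sin\frac{\pi H}2\\&-\frac2\pi(1-Y)\prod_{i=1}^3\Gamma(2\delta_i)\cos\pi\delta_i\bigg\}.\end{aligned}}\tag{25}$$

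The last two terms are the whole planar diagram. Their evaluation did not use the boundary condition, so it holds for arbitrary complex $h_i$. On the SYK spectrum, the ingredients simplify to

$$y_i=\frac3{2h_i-1},\qquad s_i=\frac{y_i^2-1}{y_i^2+1},\qquad a_i^2=-\frac{4\pi^2}{s_i\,\Gamma(2h_i)\big[\frac23y_i^2+\frac\pi2(1+y_i^2)\big]}.$$

Two checks are immediate. First, (25) is symmetric in all three strings, although the derivation singled out the third.

Second, the limit $r\to0$ describes generalized free fermions. The first term of (25), in which $3$ is replaced by $r$, drops out. The lowest bilinear $\psi\partial\psi$ has $h=\frac32$, $y=0$ and $c^2=\frac12$, and (25) gives the self-coupling $7c^3=\frac72c$. To compare with Wick's theorem, set $b=1$. The two-point function of this bilinear is $(GG''-G'^2)/2\Delta$, and a third bilinear at infinity shifts $G$ by $c\tau$. The resulting coupling is $(2\Delta+3)c=\frac72c$, in agreement.

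**7. The $h=2$ mode.** A reparametrization of time should couple diagonally to the primaries, with a strength proportional to their dimension. We now derive this from (21) for every $\mathsf p$. Although $c_0$ diverges, the ratio $c_{123}/c_3$ is finite at $h_3=2$. In this limit $u\to\infty$, and only $X^A-X^B$ enters.

We compute this difference from a moment relation with boundary terms, in the spirit of [11]. Let $f_1,f_2$ be both of type $A$ or both of type $B$, and let a dot denote $w\partial_z$. Then $\ddot f_i=(\nu^2/4-E_iw)f_i$. With $E_\pm=E_1\pm E_2$, the functions $W=f_1f_2$ and $Z=\dot f_1f_2-f_1\dot f_2$ satisfy

$$\dot Z=-E_-wW,\qquad \dddot W-\nu^2\dot W=-E_+(2w\dot W+\dot wW)+E_-wZ .$$

At $z=1$, both $Z$ and $\ddot W-\nu^2W$ vanish. At $z=0$ the latter tends to $-\nu^2W_0$, where $W_0$ is the coefficient of $z^0$ in $W$. Integrating with measure $dz/w$ gives

$$E_-\int_0^1W\,dz=Z(0),\qquad (E_-^2-2E_+)\int_0^1zW\,dz=\nu^2W_0-E_+\int_0^1W\,dz .$$

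Reading off $Z(0)$ and $W_0$ from (9), and using (10), we find

$$(E_-^2-2E_+)(X^A-X^B)=\frac{S}{\sin\pi\nu}\Big[\tfrac12E_+\langle\varphi_1|\varphi_2\rangle-\nu^2(\rho_1+\rho_2)\Big].\tag{26}$$

Set $D=h_1-h_2$. At $h_3=2$ we have

$$\begin{gathered}E_-^2-2E_+=-4(1-D^2)\,\delta_3(\delta_3+1),\qquad S=-2\sin\pi\delta_3\cos\tfrac{\pi D}2,\\ \Gamma(2\delta_1)\Gamma(2\delta_2)\cos\tfrac{\pi D}2=(1-D^2)\,\Gamma(\delta_1)\Gamma(\delta_2).\end{gathered}$$

Since $\mathsf p-2=2\nu/(1-\nu)$, the braces in (21) become

$$\frac{S\,\Gamma(\delta_1)\Gamma(\delta_2)}{2\pi(1-\nu)\,\delta_3(\delta_3+1)}\Big[\tfrac12E_+\langle\varphi_1|\varphi_2\rangle+\nu^2\big(2(\mathsf p-1)-\rho_1-\rho_2\big)\Big].\tag{27}$$

The term $2(\mathsf p-1)$ comes from the contact diagram. On shell it cancels the endpoint terms of the planar diagram, and only the inner product of the two string states survives. Using (12) and $\gamma_+(2)=-\pi$, we conclude that

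$$\frac{c_{mn0}}{c_0}=\frac{h_m}{\Delta}\,\delta_{mn}\qquad(m,n\ge1).\tag{28}$$

This is the Ward identity, including its normalization. The cancellation in (27) would fail without the factor $\frac12$ in (6).

**8. Discussion.** We have shown that the folded string wavefunctions determine the order $N^{-1/2}$ interactions of the SYK bilinears, for every even $\mathsf p\ge4$. Under the change of variables $z=(1+\sin x)/2$ of [9,14], the moments (19) become radial overlap integrals for Thong's AdS₂ scalar. Equation (21) thus also extracts the cubic couplings from the modes of that field.

For $\mathsf p=4$, the closed form is useful independently of any dual. The exchange diagrams in higher-point functions of bilinears are contour integrals over products of $c_{12h}/c_h$ at complex $h$ [7]. Equation (25) makes these factors elementary.

Our derivation has two limitations. The operator (17) is written in string variables, but its coefficients were obtained from the SYK action. We have not derived them from a worldsheet that splits, nor shown that they come from a local bulk interaction. In addition, we worked at the conformal point and at leading order in $1/N$, so the dynamics of the $h=2$ mode is not included. Natural next steps are a worldsheet derivation of (17) and its extension to the complex and supersymmetric models.

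### Appendix A – Contour deformation

Here we prove (20). By analyticity, it suffices to take generic real $h_i$ in (16).

For $z>1$, define

$$Q_h=-\xi_h(\kappa)\,\varphi_h^A+\xi_h(-\kappa)\,\varphi_h^B,\qquad \xi_h(\kappa)=\frac{1+\cos\pi h+\kappa\sin\pi h}{2\cos\pi h}.$$

Since $\xi_h+\xi_{1-h}=1$, we have $\Phi_h=Q_h+Q_{1-h}$.

At large $z$, the coefficient of $z^{h-1}$ in ${}_2F_1(h,1-h;1\pm\nu;1-z)$ is $\Gamma(1\pm\nu)\Gamma(2h-1)/[\Gamma(h)\Gamma(h\pm\nu)]$. By (3), the ratio of these coefficients in $\varphi^B_h$ and $\varphi^A_h$ is

$$-\frac{\sin\frac{\pi(h+\nu)}2}{\sin\frac{\pi(h-\nu)}2}=\frac{\xi_h(\kappa)}{\xi_h(-\kappa)}.$$

The power $z^{h-1}$ therefore cancels in $Q_h$. Because (7) is invariant under $z\to1-z$, $Q_h$ equals $(z-\frac12)^{-h}$ times a series in $(z-\frac12)^{-2}$ near infinity. Its continuations through the upper and lower half-planes are

$$Q_h(z\pm i0)=\begin{cases}-\xi_h(\kappa)e^{\mp i\pi\nu/2}\varphi^A_h+\xi_h(-\kappa)e^{\pm i\pi\nu/2}\varphi^B_h,&0<z<1,\\ e^{\mp i\pi h}\,Q_h(1-z),&z<0.\end{cases}\tag{A1}$$

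Choose $h_i'\in\{h_i,1-h_i\}$ for $i=1,2$, and let $F=z^{h_3-1}Q_{h_1'}Q_{h_2'}$. At infinity $F\sim z^\alpha$, with $\alpha=h_3-1-h_1'-h_2'<-1$. Its singularities at $z=0,1$ are integrable. Define

$$I_>=\int_1^\infty F\,dz,\qquad I_<=\int_{-\infty}^0|z|^{h_3-1}Q_{h_1'}(1-z)\,Q_{h_2'}(1-z)\,dz .$$

The two half-lines contribute $-\sum(I_>+I_<)$ to (20), where the sum runs over the four choices of $(h_1',h_2')$. Cauchy's theorem in each half-plane gives

$$I_>+e^{\pm i\pi\alpha}I_<+\int_0^1F(z\pm i0)\,dz=0 .$$

Combining the two equations,

$$-(I_>+I_<)=\frac1{2\cos\frac{\pi\alpha}2}\sum_\pm e^{\mp i\pi\alpha/2}\int_0^1F(z\pm i0)\,dz .\tag{A2}$$

We insert (A1), sum over the four choices, and add the contribution $\int_0^1z^{h_3-1}\varphi_1\varphi_2\,dz$ of the interval itself. The mixed products carry no phase. Their total weight in (A2) is $-1$, so they cancel. Using $1+\cos\pi\nu=\kappa\sin\pi\nu$, what remains is

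$$\sin\pi\nu\,\big[T(\kappa)X^A-T(-\kappa)X^B\big],\qquad T(\kappa)=\kappa-\sum\xi_{h_1'}(\kappa)\,\xi_{h_2'}(\kappa)\tan\frac{\pi\alpha}2 .\tag{A3}$$

To evaluate $T$, put $\psi=\pi(1+h_2'-h_3)$. Then

$$-\tan\frac{\pi\alpha}2=\frac{\cos\pi h_1'-\cos\psi}{\sin\psi-s_1}.$$

The sum over $h_1'$ follows from $\sum\xi_{h_1'}=1$ and $\sum\xi_{h_1'}\cos\pi h_1'=1+\kappa s_1$:

$$T(\kappa)=\sum_{h_2'}\xi_{h_2'}(\kappa)\,\frac{1-\cos\psi+\kappa\sin\psi}{\sin\psi-s_1}.$$

The two remaining terms differ by the sign of $\cos\pi h_2$. Their common denominator is

$$\big[\sin\pi(h_3-h_2)-s_1\big]\big[-\sin\pi(h_2+h_3)-s_1\big]=4\cos\pi\delta_1\cos\pi\delta_2\sin\pi\delta_3\sin\tfrac{\pi H}2 .$$

With $C_i=\cos\pi h_i$, the numerator is $1/C_2$ times the part of

$$(1+\kappa s_2+C_2)\big[1+s_2s_3-\kappa s_2C_3+C_2(C_3+\kappa s_3)\big](-s_1-s_2C_3-C_2s_3)$$

that is odd in $C_2$. Expanding and using $C_i^2=1-s_i^2$, this numerator equals

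$$-(1+\kappa^2)s_1s_2s_3-(1+C_3+\kappa s_3)S=-s_3n_+ .$$

Replacing $\kappa$ by $-\kappa$ turns $n_+$ into $n_-$. Hence (A3) is the right-hand side of (20).

### Appendix B – The contact integral

The contact term in (6) is $\frac12(\mathsf p-1)(\mathsf p-2)\,b^{\mathsf p}c_1c_2c_3$ times

$$\int d\tau_ad\tau_b\,\frac{|\tau_{ab}|^{H-2}}{\prod_i|\tau_{ai}\tau_{bi}|^{h_i}}=\frac{\mathcal I}{|\tau_{23}|^{2\delta_1}|\tau_{13}|^{2\delta_2}|\tau_{12}|^{2\delta_3}}.$$

This Selberg-type integral was evaluated in [6]. After applying the reflection and duplication formulas, eqs. (3.15)–(3.16) of [7] read

$$\mathcal I=\frac{\Gamma(H-1)}{\pi^2\,\Gamma(H/2)}\prod_i\Gamma(1-h_i)\Gamma(\delta_i)\,\Big[\sum_is_i\sin\pi\delta_i-2\cos\tfrac{\pi H}2\sum_{i<j}\sin\pi\delta_i\sin\pi\delta_j\Big].$$

The bracket factorizes. With $\theta_i=\pi h_i$, and using $h_3=\delta_1+\delta_2$ and its permutations, it equals

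$$2\sum_{\rm cyc}\sin\pi\delta_1\sin\pi\delta_2\big(\cos\pi\delta_3-\cos\tfrac{\pi H}2\big)=2\sum_{\rm cyc}\big[\cos(\theta_1-\theta_2)-\cos\theta_3\big]\sin\tfrac{\theta_3}2\sin\tfrac{\theta_1+\theta_2}2 .$$

Dividing by $2\prod_i\sin\frac{\theta_i}2$ and collecting the terms proportional to each $\cot\frac{\theta_i}2$, we get

$$\sum_{\rm cyc}\big[(1+C_1)(s_2+s_3)-s_1(C_2+C_3)\big]=2S .$$

Since $\gamma_+(h)=2\Gamma(1-h)\sin\frac{\pi h}2$, it follows that

$$\mathcal I=\frac{S\,\Gamma(H-1)}{2\pi^2\,\Gamma(H/2)}\prod_i\Gamma(\delta_i)\,\gamma_+(h_i).$$

With $b^{\mathsf p}=\nu\kappa/2\pi$, this gives the second line of (21).

### References

[1] S. Sachdev and J. Ye, Gapless spin-fluid ground state in a random quantum Heisenberg magnet, Phys. Rev. Lett. **70**, 3339 (1993).

[2] A. Kitaev, A simple model of quantum holography, talks at KITP (2015).

[3] J. Polchinski and V. Rosenhaus, The spectrum in the Sachdev-Ye-Kitaev model, arXiv:1601.06768.

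[4] J. Maldacena and D. Stanford, Remarks on the Sachdev-Ye-Kitaev model, Phys. Rev. D **94**, 106002 (2016), arXiv:1604.07818.

[5] A. Jevicki, K. Suzuki, and J. Yoon, Bi-local holography in the SYK model, arXiv:1603.06246.

[6] D. J. Gross and V. Rosenhaus, The bulk dual of SYK: cubic couplings, arXiv:1702.08016.

[7] D. J. Gross and V. Rosenhaus, All point correlation functions in SYK, arXiv:1710.08113.

[8] J. Liu, E. Perlmutter, V. Rosenhaus, and D. Simmons-Duffin, $d$-dimensional SYK, AdS loops, and $6j$ symbols, arXiv:1808.00612.

[9] D. Vegh, Quantizing the folded string in AdS₂, arXiv:2409.06663.

[10] D. Vegh, A folded string dual for the Sachdev–Ye–Kitaev model, arXiv:2509.05435.

[11] K. H. Thong and D. Vegh, Quantum mechanical bootstrap without inequalities: SYK bilinear spectrum, arXiv:2604.26007.

[12] S. R. Das, A. Jevicki, and K. Suzuki, Three dimensional view of the SYK/AdS duality, arXiv:1704.07208.

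[13] S. R. Das, A. Ghosh, A. Jevicki, and K. Suzuki, Three dimensional view of arbitrary $q$ SYK models, arXiv:1711.09839.

[14] K. H. Thong, Melonic ladder holography with a single free bulk field in AdS$_{d+1}$, arXiv:2610.31989.

[15] C. G. Callan, N. Coote, and D. J. Gross, Two-dimensional Yang-Mills theory: a model of quark confinement, Phys. Rev. D **13**, 1649 (1976).

[16] M. Gillioz, Conformal 3-point functions and the Lorentzian OPE in momentum space, arXiv:1909.00878.

[17] D. J. Gross and V. Rosenhaus, A line of CFTs: from generalized free fields to SYK, arXiv:1706.07015.
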